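# Exact momentum and flavour conservation in multi-parton models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of multi-parton interactions (MPI) need joint densities for several partons in one proton. These should be non-negative and symmetric, reproduce given single-parton densities, and obey the momentum and flavour sum rules. For realistic input, existing models meet these demands only approximately, at about the 10% level. We construct densities that meet all of them exactly, for any number of partons. Apart from mild endpoint conditions, we require only that the partons softer than $x$ carry a momentum fraction larger than $x$. This requirement cannot be relaxed by any fixed margin, so positivity of the input is not sufficient. The same method gives an MPI model that conserves energy in every event and keeps the factorised inclusive cross section exact.

## 1 Introduction

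In his review of soft-inclusive event generators [1], Skands motivates MPI, following [2], by reading the ratio of the parton-parton and hadron-hadron cross sections as a mean number of interactions,

$$\langle n\rangle=\sigma_{2\to2}/\sigma_{\rm INEL}. \tag{1}$$

He also points out that the parton distributions (PDFs) used for MPI must not go negative. Equation (1) fixes only an average, whereas a generator must deliver individual events, each conserving momentum and flavour. We show that this can be done without distorting the inclusive input.

In section 2, we review models of multi-parton densities and state the main result. Section 3 gives the construction, and section 4 proves the conservation laws. In section 5, we discuss which PDFs are admissible. Finally, in section 6, we return to eq. (1). All results are analytic.

## 2 Multi-Parton Densities

Let $f_a(x)$, with $a=g,q,\bar q$, be the PDFs at a fixed scale. Write $D_A$ for the equal-scale density of the $m$ partons $A=(a_1,x_1;\dots;a_m,x_m)$. It should be non-negative and symmetric under exchange of partons, vanish for $\sum x_i>1$, and equal $f_a$ for $m=1$. It should also satisfy

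$$\sum_b\int_0^1 dx\,x\,D_{A;b,x}=\Big(1-\sum_{i=1}^m x_i\Big)D_A, \tag{2}$$

$$\int_0^1 dx\,\big(D_{A;q,x}-D_{A;\bar q,x}\big)=\Big(N_q-\sum_{i=1}^m(\delta_{a_iq}-\delta_{a_i\bar q})\Big)D_A, \tag{3}$$

where the integers $N_q$ are the valence numbers. These are the Gaunt-Stirling sum rules [3]. They have been established in QCD for double [4] and triple [5] densities, and their general form is given in [6].

Previous work has approached the problem from two directions. One is to postulate a set of Fock states [7,8]. The sum rules then hold automatically, but the PDFs are an output, and match fitted ones only approximately.

The other is to start from the PDFs and modify their product. PYTHIA does this by rescaling momenta, subtracting valence quarks and adding companion quarks [9]. The sum rules are then exact only for the last parton, and symmetrisation produces violations of order 100% at large $x$ [5,6]. The double densities of [3,10] satisfy the sum rules approximately, while the exact ansatz of [11] is neither symmetric nor positive. Closest to the present work is the model of Fedkevych, Gaunt and Smith [6]. By ordering the partons in $x$ and adding tuned damping factors, they reach about 10% accuracy for two and three partons.

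Exact solutions are known if flavour is ignored. Pitman and Yor [12] constructed random partitions of unity with a prescribed density $f$ whenever $x(1-x)f(x)$ is decreasing, and a double gluon density was obtained in [13]. Extending the latter to quarks requires relations among the PDF parameters that realistic fits do not obey [14]. To our knowledge, the full problem has remained open even for $m=2$.

To state our result, define

$$F(x)=\sum_a f_a(x),\qquad M(x)=\int_0^x dy\,y\,F(y). \tag{4}$$

We make three assumptions.

- **(A)** The $f_a$ are non-negative and continuous on $(0,1]$, and vanish at least as a positive power of $1-x$. They obey the usual sum rules: $M(1)=1$, and $f_q-f_{\bar q}$ is absolutely integrable with integral $N_q$.
- **(B)** At small $x$, $\int_0^1 dx/M(x)<\infty$, and $\int_0^1 dx\,f_q=\infty$ for each flavour present. The first condition holds if $xF$ grows as any power of $1/x$.
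- **(C)** $M(x)>x$ for $0<x<1$.

The main result is then the following. *For any PDFs obeying (A)–(C), there are non-negative, symmetric densities $D_A$ of every order, supported on $\sum x_i\le1$, which reduce to the given PDFs for $m=1$ and satisfy eqs. (2) and (3) exactly, with absolutely convergent integrals.*

Identities between densities are understood to hold almost everywhere. No functional form is assumed, and $f_q-f_{\bar q}$ may change sign, so a strange asymmetry is allowed.

## 3 A Self-Normalising Cascade

We generate the whole parton content of the proton as a cascade in decreasing $x$, and divide each emission rate by the ensemble average of its own state-dependent factor. Using the current distribution of states to enforce prescribed marginals is a known device in randomised allocation and knapsack problems [15,16]. Here we must show that the averages never vanish, and that the infinite cascade uses up exactly the available momentum and flavour.

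The state is $S=(X,\nu)$, where $X$ is the remaining momentum fraction and $\nu_q$ is the remaining net number of quarks of flavour $q$. We start at $x=1$ with $X=1$ and $\nu_q=N_q$. Every emission at $x$ replaces $X$ by $X-x$. With $z_+=\max(z,0)$ and $s_q=\min(f_q,f_{\bar q})$, the channels are as follows.

| Channel $c$ | Target density $\phi_c$ | Change of $\nu_q$ |
|---|---|---|
| gluon | $f_g$ | none |
| excess $q$ | $(f_q-f_{\bar q})_+$ | $-1$ |
| excess $\bar q$ | $(f_{\bar q}-f_q)_+$ | $+1$ |
| sea of flavour $q$ | $2s_q$ | see below |

The target densities add up to $F$. The emission rates per unit $x$ are

$$r_c=\phi_c(x)\,\frac{h_c}{H_c(x)},\qquad h_c=w_c(x,S)\,\frac{(X-x)_+}{1-x},\qquad H_c=\langle h_c\rangle, \tag{5}$$

where the average is over the states reached at $x$. An emission requires $X>x$, so $X$ stays positive.

The weights $w_c$ are arbitrary measurable functions with values in $[w_0,1]$, for some $w_0>0$. We require only that the gluon and sea weights equal one below some $x_0>0$. One may simply set all weights to one. Alternatively, the choice $w=\max(w_0,\min(1,\nu_q/N_q))$ for excess $u$ and $d$ quarks imitates the valence subtraction of [9].

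It remains to decide whether a sea parton is a quark or an antiquark. For the sea channel of flavour $q$, let $H_q$ denote $H_c$, and let $H_q^\pm=\langle h_c\mathbf 1_{\pm\nu_q>0}\rangle$.

- If $\nu_q>0$, then with probability $H_q^-/H_q$ the parton is a *balancing* quark, and $\nu_q$ falls by one.
- If $\nu_q<0$, then with probability $H_q^+/H_q$ it is a balancing antiquark, and $\nu_q$ rises by one.
- Otherwise it is a *paired* parton, and $\nu_q$ is unchanged.

The paired partons of each flavour are grouped in order of emission, the first with the second, the third with the fourth, and so on. An independent fair coin decides which member of each pair is the quark. This is a version of the companion idea of [9]. The coins have no effect on the rates.

Since eq. (5) refers to averages over the process it defines, we need an existence statement. Consider a jump process on $[\epsilon,1]$ whose rates depend on a trial vector $u(x)\in[0,1]^d$. Suppose that there is an integrable $L(x)$ with two properties, valid in every state. The total rate is at most $L$, and the rates for $u$ and $u'$, summed in absolute difference over all outcomes, differ by at most $L|u-u'|$ in the maximum norm. *Then, for any measurable $\psi(x,S)\in[0,1]^d$, the equation $u(x)=\langle\psi(x,S)\rangle$ has exactly one measurable solution.*

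To see this, call the right-hand side $\mathcal Tu$. Run the processes for $u$ and $u'$ together, letting them make each jump jointly at the smaller of their two rates for as long as they agree. They separate at a rate of at most $L|u-u'|$, so

$$|\mathcal Tu-\mathcal Tu'|(x)\le\int_x^1dy\,L(y)\,|u-u'|(y). \tag{6}$$

On iteration, $\mathcal T^k$ has Lipschitz constant at most $(\int L)^k/k!$ in the supremum norm. It is a contraction for large $k$, which proves the statement.

We apply this to $u=(H_c,H_q^\pm)$. The function

$$\eta(x)=\frac{M(x)-x}{1-x} \tag{7}$$

is continuous, is positive by (C), and tends to one as $x\to1$ by (A). It is therefore bounded away from zero on $[\epsilon,1]$. Temporarily replace each denominator $H_c$ by $\max(H_c,w_0\eta)$, and cap the balancing probabilities at one. The rates are then bounded and Lipschitz in $u$, so there is a unique solution on each $[\epsilon,1]$. By uniqueness, these solutions define one process on $(0,1]$.

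In this process, the mean emission density in channel $c$ is at most $\phi_c$. Hence $\langle X\rangle\ge1-\int_x^1dy\,yF=M(x)$, and

$$H_c\ \ge\ w_0\,\frac{\langle X\rangle-x}{1-x}\ \ge\ w_0\,\eta. \tag{8}$$

Also $H_q^\pm\le H_q$. Neither modification is ever active, so the process obeys eq. (5) as written, and

$$\langle r_c\rangle=\phi_c(x),\qquad\langle X\rangle=M(x). \tag{9}$$

The averages at $x$ depend only on the evolution above $x$. They are thus determined by a single forward evolution, with nothing to fit.

## 4 Conservation Laws

We first show that momentum and flavour are conserved in each cascade, with probability one, and then deduce the sum rules.

For momentum, this follows directly from eq. (9). The remainder $X$ is positive and never increases, and its mean tends to zero as $x\to0$. Therefore $X\to0$ almost surely, that is,

$$\sum_jx_j=1. \tag{10}$$

For flavour, we need to know that cascades rarely run out of momentum too early. We begin with two consequences of (B). Since $M$ increases, $x/M(x)\le\int_0^xdy/M(y)$. Using this and integrating by parts with $M'=xF$, we find

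$$\lim_{x\to0}\frac{x}{M}=0,\qquad\int_0^1dx\,\frac{x^2F}{M^2}=\int_0^1\frac{dx}{M}-1<\infty. \tag{11}$$

Let $B(x)=F(x)$ for $x\ge x_0$, and $B(x)=\sum_q|f_q-f_{\bar q}|$ for $x<x_0$. This function is integrable, and it includes all channels whose weight can differ from one. Since $M-x\le\langle(X-x)_+\rangle\le M$, the total rate $r$ obeys

$$(F-B)\,\frac{(X-x)_+}{M}\ \le\ r\ \le\ \Big(F+\frac{B}{w_0}\Big)\frac{(X-x)_+}{M-x}. \tag{12}$$

An emission at $y$ raises $\ln(1/X)$ by $\ln[X/(X-y)]\le y/(X-y)$. The denominator cancels against the upper bound in eq. (12). Subtracting $\ln(1/M(x))=\int_x^1dy\,yF/M$, we obtain for every $x$

$$\Big\langle\ln\frac{M}{X}\Big\rangle\le\int_0^1dy\left[\frac{y^2F}{M(M-y)}+\frac{yB}{w_0(M-y)}\right]\equiv C. \tag{13}$$

The integral converges at $y=0$ by eq. (11), and at $y=1$ by (A) and $\eta\to1$.

The quantity $\ln(M/X)+X/M$ is positive and has mean at most $C+1$. Markov's inequality then gives $P(X\le\theta M)\le(C+1)/\ln(1/\theta)$ for $0<\theta<1$. Given $p>0$, choose $\theta$ so that this is at most $p/2$. Choose also $x_p<x_0$ so that $x/M\le\theta/2$ for $x<x_p$. For any event $E$ of probability at least $p$, and any sea channel $c$, it follows that

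$$\frac{\langle h_c\mathbf 1_E\rangle}{H_c}\ \ge\ \frac{\langle(X-x)_+\mathbf 1_E\rangle}{M}\ \ge\ \frac{p\,\theta}{4},\qquad x<x_p. \tag{14}$$

We can now show that $\nu_q$ ends at zero. The number $K_e$ of excess partons has the finite mean $\sum_q\int|f_q-f_{\bar q}|$. Each balancing parton lowers some $|\nu_q|$ by one, and only an excess parton can raise it. The total number $K$ of excess and balancing partons therefore satisfies

$$K\le\sum_q|N_q|+2K_e, \tag{15}$$

and has finite mean. In particular, $\nu_q$ reaches a final value $\nu_q(0)$ after finitely many changes.

Balancing quarks and antiquarks have the same mean density,

$$\beta_q=2s_q\,\frac{H_q^+H_q^-}{H_q^2}, \tag{16}$$

so $\langle\nu_q(0)\rangle=N_q-\int(f_q-f_{\bar q})=0$. Suppose that $\nu_q(0)$ is not almost surely zero. Then both signs occur, and for some $p>0$ the events $\nu_q>0$ and $\nu_q<0$ each have probability at least $p$ at all sufficiently small $x$. By eq. (14), $\beta_q$ is then bounded below by a positive multiple of $s_q$ near $x=0$. But $\int s_q=\infty$ by (A) and (B), which contradicts $\langle K\rangle<\infty$. Hence, almost surely,

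$$\nu_q(0)=0. \tag{17}$$

Next we check that every pair is completed. Let $r_c$ be the rate in a sea channel, and suppose that the event $E=\{\int_0^1 dx\,r_c\le\Lambda\}$ has probability $p>0$ for some finite $\Lambda$. Equation (14) would give

$$\Lambda\ \ge\ \int_0^{x_p}dx\,\langle r_c\mathbf 1_E\rangle\ \ge\ \frac{p\theta}{2}\int_0^{x_p}dx\,s_q=\infty. \tag{18}$$

The integrated rate thus diverges almost surely. A counting process has infinitely many points, almost surely, on the event that its integrated rate diverges [17]. Only finitely many sea partons are balancing, so there are infinitely many paired partons of each flavour, and each has a partner.

We now define $D_A$ as the mean density of ordered $m$-tuples of distinct partons in the cascade. Above $\epsilon$, the total rate is bounded by a constant, so the emissions can be generated by vetoing points of a Poisson process. The densities therefore exist, and the number $n_\epsilon$ of partons above $\epsilon$ has finite moments of all orders. Positivity, symmetry and support follow from the definition. For $m=1$, the gluon density is $f_g$ by eq. (9). The quark density is

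$$(f_q-f_{\bar q})_++\beta_q+\tfrac12(2s_q-2\beta_q)=f_q, \tag{19}$$

and likewise for antiquarks.

For an explicit expression, add to the state the sign of any open pair of each flavour. Let $U(x',x)$ be the transition kernel from $x$ down to $x'$, and let $R_a(x)$ be the rate kernel for emitting species $a$. For $x_1>\dots>x_m$,

$$D_A=\langle 1|\,R_{a_m}(x_m)\,U(x_m,x_{m-1})\cdots R_{a_1}(x_1)\,U(x_1,1)\,|S_0\rangle, \tag{20}$$

where $S_0$ is the initial state and $\langle1|$ sums over final states.

To prove the sum rules, take a bounded test function $\chi(A)$ supported on $x_i\ge\epsilon$. For any tuple $I$ of partons, eq. (10) gives $\sum_{j\notin I}x_j=1-\sum_{i\in I}x_i$. Multiplying by $\chi$, summing over tuples and averaging gives eq. (2).

For eq. (3), let $e_j$ be $+1$ for a $q$, $-1$ for a $\bar q$, and zero otherwise. Let $J$ consist of all excess and balancing partons, together with both members of each pair that meets $I$. Every quark or antiquark of $I$ lies in $J$, and $\sum_{j\in J}e_j=N_q$ by eq. (17). Therefore

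$$\sum_{j\in J\setminus I}e_j=N_q-\sum_{i\in I}e_i. \tag{21}$$

Any quark or antiquark outside $J$ belongs to a pair disjoint from $I$. Reversing the coin of that pair exchanges its quark and antiquark and leaves $I$ unchanged. Such partons contribute equally to $D_{A;q,x}$ and $D_{A;\bar q,x}$ at each $x$, and cancel in the difference.

Since $J$ has at most $K+2m$ members, averaging eq. (21) against $\chi$ gives eq. (3), with absolute convergence, provided that $\langle n_\epsilon^mK\rangle<\infty$.

To verify this last condition, fix the history above $\epsilon<1$, and let $\bar X(x)$ be the conditional mean of $X$ for $x<\epsilon$. The lower bound in eq. (12) gives $d\bar X/dx\ge x(F-B)(\bar X-x)/M$. Using $x<M$,

$$-\frac{d}{dx}\frac{\bar X}{M}\ \le\ B\,\frac{\bar X}{M}+\frac{x^2F}{M^2}. \tag{22}$$

Both $B$ and $x^2F/M^2$ are integrable, and $\bar X(\epsilon)\le1$. Grönwall's inequality then gives $\bar X\le C_\epsilon M$, with $C_\epsilon$ independent of the history. The conditional mean rate in an excess channel is at most $\phi_c\,C_\epsilon M/[w_0(M-x)]$, which is integrable on $(0,\epsilon]$. The conditional mean of $K_e$ is therefore at most $n_\epsilon$ plus a constant. By eq. (15), $\langle n_\epsilon^mK\rangle$ is finite, and the proof is complete.

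## 5 Admissible PDFs

Condition (C) is easy to test. The function $M-x$ vanishes at both endpoints and has derivative $xF-1$. It is therefore enough that $xF$ starts above one and crosses one only once.

As an example, take the Les Houches benchmark input [18],

$$\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3, & xd_v&=3.06432\,x^{0.8}(1-x)^4,\\
xg&=1.7\,x^{-0.1}(1-x)^5, & x\bar d&=\mathcal N x^{-0.1}(1-x)^6,
\end{aligned} \tag{23}$$

with $\bar u=(1-x)\bar d$ and $s=\bar s=0.2(\bar u+\bar d)$. The momentum sum rule fixes $\mathcal N\simeq0.194$. Conditions (A) and (B) hold by inspection. For (C), there are three regions.

- For $x\le0.1$, we have $xg>1.7\,(0.9)^5>1$.
- For $0.1\le x\le4/19$, we have $xg>1.7\,(15/19)^5>0.52$. The function $xu_v$ increases on this interval from a value above $0.58$, so again $xF>1$.
- For $x>4/19$, every term of $xF$ decreases.

There is thus a single crossing, and the result applies to this input.

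The conditions on $M$ need only be checked at the lowest scale. The leading-order DGLAP kernels obey $\sum_a\int_0^1dz\,zP_{ab}=0$ and are non-negative for $z<1$, so

$$\frac{\partial M(x)}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}\sum_{a,b}\int_x^1dy\,y f_b(y)\int_0^{x/y}dz\,zP_{ab}(z)\ \ge\ 0. \tag{24}$$

Moreover, leading-order double-DGLAP evolution preserves the sum rules for double densities [3]. Our $m=2$ densities therefore provide the exactly consistent initial conditions that were sought in [11,14].

Some restriction like (C) cannot be avoided. *If non-negative, symmetric densities of all orders, supported on $\sum x_i\le1$, reproduce the PDFs and satisfy eq. (2), then for every integer $k\ge2$*

$$\int_{1/k}^1dx\,F(x)\le k-1. \tag{25}$$

The densities are not assumed here to come from an ensemble of events, so this needs a proof. We use size-biased sampling, as in [19]. Let $D_m$ be the $m$-parton density summed over species, let $X_i=1-x_1-\dots-x_i$ with $X_0=1$, and define

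$$W_m=\prod_{i=1}^m\frac{x_i}{X_{i-1}},\qquad \rho_m(x)=\int d^mx\;W_m\,D_{m+1}(x_1,\dots,x_m,x), \tag{26}$$

with $\rho_0=F$. By $M(1)=1$ and eq. (2), $W_mD_m$ is a probability density, and integrating out its last argument gives $W_{m-1}D_{m-1}$. Let $\pi_m$ be the marginal density of that last argument.

In $\rho_m$, symmetry and eq. (2) allow us to do the integral over $x_m$. The result is the integrand of $\rho_{m-1}$ multiplied by $1-x/X_{m-1}$. Hence

$$0\le\rho_m=\rho_{m-1}-\pi_m\le(1-x)\,\rho_{m-1}. \tag{27}$$

Thus $\rho_m\to0$ and $F=\sum_m\pi_m$. On the support of $W_mD_m$, at most $k-1$ arguments exceed $1/k$, so $\sum_{j\le m}\int_{1/k}^1\pi_j\le k-1$. Letting $m\to\infty$ proves eq. (25).

Now fix $k$ and a small $\gamma>0$. Take a smooth gluon bump on $(1/k,1/k+\gamma)$ with integral $k-1+\gamma$. It carries momentum $1-\kappa$, where $\kappa<1/k$ and $\kappa\to1/k$ as $\gamma\to0$. Add to it the densities (23), rescaled to $f_a(x/\kappa)/\kappa$ on $x<\kappa$.

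The resulting PDFs obey (A) and (B). They obey (C) outside the interval $[\kappa,1/k+\gamma]$. Within that interval, $x-M$ is at most its length, which tends to zero with $\gamma$. Yet they violate eq. (25).

*The main result therefore becomes false if (C) is weakened to $M(x)>x-\delta$, for any $\delta>0$.* In particular, the positivity requirement of [1] is not sufficient, even together with all the single-parton sum rules.

## 6 Multiple Interactions

We finally return to eq. (1). At impact parameter $b$, factorisation prescribes a mean density of scatterings

$$dn_b=O(b)\,d\sigma_{2\to2},\qquad\int d^2b\,O(b)=1. \tag{28}$$

Here $d\sigma_{2\to2}$ is the regularised cross section, with finite integral. It is differential in flavours, transverse momentum and the incoming fractions $x^\pm$. Independent scatterings reproduce eq. (28) but can exceed the beam momenta, and vetoing or rescaling them changes the inclusive rate. In Regge-based models, this tension has been addressed by sharing energy among pomerons [20] and through a dynamical saturation scale [21].

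The method of section 3 removes it directly. Let $\xi=\max(x^+,x^-)$ and $T(\xi)=\int_{\xi'>\xi}\xi'\,dn_b$. *If, for some $\delta>0$,*

$$T(\xi)\le(1-\delta)(1-\xi)\quad\text{for all }0\le\xi\le1, \tag{29}$$

*then there is an ensemble of events, each with $\sum x^+\le1$ and $\sum x^-\le1$, whose mean density of scatterings is exactly $dn_b$.*

To construct it, order the scatterings in decreasing $\xi$, keep track of the remaining fractions $X^\pm$, and use the rate

$$dn_b\,\frac{h}{\langle h\rangle},\qquad h=\frac{\big(\min(X^+,X^-)-\xi\big)_+}{1-\xi}. \tag{30}$$

Neither beam can be overdrawn. With $\langle h\rangle$ replaced by $\max(\langle h\rangle,\delta)$, the existence statement of section 3 applies, with $L=\delta^{-2}\,dn_b/d\xi$. The mean density is then at most $dn_b$. Since $\min(X^+,X^-)\ge1-\sum_j\xi_j$, it follows that $\langle h\rangle\ge1-T(\xi)/(1-\xi)\ge\delta$. The replacement is never active, and the mean density equals $dn_b$.

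If eq. (29) holds at every $b$, the inclusive cross section in eq. (1) and all its differential spectra are reproduced exactly. The condition is also not far from necessary. Any momentum-conserving model must have $T(0)\le2$, because $\xi\le x^++x^-$. Conversely, suppose that $\xi\,dn_b/d\xi$ decreases above some $\xi_*$. Then $T$ is convex there, so $T(\xi)/(1-\xi)\le T(0)/(1-\xi_*)$ for all $\xi$, and $T(0)<1-\xi_*$ is sufficient. For small $\xi_*$, the two limits differ by about a factor of two.

Several questions remain open. We have not implemented either cascade numerically, or tested eq. (29) for particular tunes, and the compatibility of $O(b)$ with the measured inelastic profile is a separate constraint. Our densities are defined at equal scales and have no transverse dependence, and assumption (B) excludes inputs that are flat or valence-like at small $x$. Finally, the sum rules do not determine the correlations uniquely [8]. The weights $w_c$ represent part of this freedom, and could be tuned to double-parton-scattering data without affecting the PDFs or any sum rule.
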